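\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Weighted strong factorization of toric maps\\ in polynomially many steps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that weighted strong factorization of toric birational maps
takes polynomially many steps in every fixed dimension.

Let $A$ and $B$ be simplicial fans in $\RR^n$ with the same support
and at most $m$ cones. We show that $O(m^{2^{n-1}-1+\eps})$ star
subdivisions on each side turn them into the same fan, whatever the
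coordinates of their rays. For complete fans in dimension three
$O(m^{2+\eps})$ steps suffice, and the exponent $2$ is optimal.
\end{abstract}

\section*{Introduction}

Two rational simplicial fans with the same support define a proper
birational map between $\mathbb{Q}$-factorial toric varieties. A star
subdivision of a fan corresponds to a weighted blowing-up of an orbit
closure, see \cite{CLS}. A weighted strong factorization of the map
is a third fan which can be reached from both by star subdivisions.
The same notion for triangulations of a polyhedron is classical in
piecewise linear topology.

The purpose of this paper is to decide whether a polynomial number of
steps is always enough. We prove that it is. If the two fans lie in
$\RR^n$ and have at most $m$ cones, then for every $\eps>0$ they have
a weighted strong factorization with at most
\begin{equation*}
  C(n,\eps)\, m^{2^{n-1}-1+\eps}
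\end{equation*}
cones (theorem~\ref{ThMain}). The constant does not depend on the
coordinates of the rays. With a larger exponent, all the centers can
be chosen outside the open set where the map is an isomorphism.

In \cite{AP} Adiprasito and Pak proved that a weighted strong
factorization always exists, and deduced Alexander's conjecture on
common stellar subdivisions. For two triangulations of a convex
polygon with at most $m$ vertices they give the bound $30m^3$
\cite[Theorem~3.1]{AP}; this corresponds to $n=3$. Their general
construction treats the simplices one after another, subdividing each
time what was built before, and we know of no earlier polynomial bound
for any $n\geq 4$. For polygons, and for complete fans in $\RR^3$, we
lower the exponent to $2+\eps$, which is optimal up to $\eps$.

In \cite{Oda} Oda asked for a strong factorization by ordinary
blowing-ups when both fans are smooth. An algorithm was proposed in
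\cite{DK}, and the case of dimension three has recently been proved in
\cite{TZ}. Our results do not bear on that conjecture: our
intermediate fans are singular, and for ordinary blowing-ups no bound
in terms of $m$ exists (example~\ref{ExLower}).

If inverse steps are allowed, factorizations were constructed in
\cite{Morelli,Wlo}, and bounds for the related Pachner moves between
geometric triangulations are given in \cite{KP}. Without inverse steps
an auxiliary wall can never be removed. It has to be reproduced in the
other fan, and doing so creates new auxiliary walls.
\medskip

Our main tool controls these walls. Cutting a fan along $r$
hyperplanes, one at a time, may multiply its size by a constant at
each cut. We show that if the hyperplanes do not cross each other,
then $O(r^\eps)$ pieces of each cone between two consecutive
hyperplanes are enough. A cylindrical decomposition \cite{Collins}
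consists of $n$ successive families of non-crossing piecewise linear
hypersurfaces. So both fans can be made to refine one such
decomposition with only $O(m^\eps)$ cones in each cell, and we
conclude by recursion inside the cells.
\medskip

Section~\ref{SecUniform} provides the base of the recursion, a bound
which depends only on $n$ and $m$. Section~\ref{SecChains} contains
the result on non-crossing cuts, and section~\ref{SecTowers} applies
it to cylindrical decompositions. In section~\ref{SecRelative} we show
that the cells can be treated independently. The last section gives
the algorithm, the main theorem and a lower bound.

\section*{Notation and first definitions}

\begin{note}
Fix a subfield of $\RR$, for instance $\mathbb{Q}$. All cones, points
and linear forms are defined over it. A \emph{fan} is a finite
simplicial fan, unless we call it polyhedral. We write $|\Sigma|$ for
its support, $\#\Sigma$ for its number of cones, and $\Sigma|X$ for
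the subfan of cones contained in $X$. The relative interior and the
relative boundary of a cone $\sigma$ are $\sigma^\circ$ and
$\partial\sigma$. We identify a ray with any generator. The cone
spanned by $x$ and $\sigma$ is $x+\sigma$, and
$x*\Gamma=\Gamma\cup\{x+\gamma\mid\gamma\in\Gamma\}$.

Let $0\neq x\in\tau^\circ$ with $\tau\in\Sigma$. The \emph{move} at
$x$ replaces every cone $\sigma\supset\tau$ by the cones $x+\rho$,
where $\rho$ is a face of $\sigma$ not containing $\tau$. We write
$\Sigma\preceq\Sigma'$, and call $\Sigma'$ a \emph{star subdivision}
of $\Sigma$, if it is obtained by finitely many moves. A move on a ray
changes nothing and is not counted. Every other move adds one ray, so
the number of moves is less than $\#\Sigma'$. The \emph{pieces} of
$\sigma\in\Sigma$ are the cones of $\Sigma'|\sigma$ of the same
dimension as $\sigma$.

Constants in $O(\cdot)$ depend only on the dimension and on fixed
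parameters such as $\eps$.
\end{note}

\begin{note} \label{Facts}
We will use the following standard facts, see \cite{RS} for derived
subdivisions and full subcomplexes.
\begin{enumerate}
\item[(a)] A sequence of moves restricts to any subfan. A sequence of
moves on a subfan can be performed on the whole fan.

\item[(b)] Let $\sigma\in\Sigma$ be maximal, $p\in\sigma^\circ$ and
$\Sigma\setminus\{\sigma\}\preceq\Gamma$. Then
$\Sigma\preceq\Gamma\cup p*(\Gamma|\partial\sigma)$, as one sees by
making the move at $p$ first. Thus $p$ may be chosen after $\Gamma$.
The same holds for several maximal cones at once.

\item[(c)] A \emph{derived subdivision} is obtained by a move at an
interior point of every cone, in order of decreasing dimension. A cone
of dimension $k$ gets $k!$ pieces.

\item[(d)] A subfan $\Gamma\subset\Sigma$ is \emph{full} if it
contains every cone of $\Sigma$ whose rays belong to $\Gamma$. In this
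case $\tau=\sigma\cap|\Gamma|$ is a face of $\sigma$ for every
$\sigma\in\Sigma$. If $\Sigma'$ is obtained by moves at points of
$|\Gamma|$, then $\Sigma'|\sigma$ is the join of $\Sigma'|\tau$ with
the face opposite to $\tau$.

Fullness is preserved by all moves, and a derived subdivision makes
every subfan full. We can also make $\Gamma$ full without changing it:
make moves inside the cones which violate the condition, in order of
decreasing dimension. Every cone gets $O(1)$ pieces.

\item[(e)] To \emph{cut} $\Sigma$ by a linear form $\ell$ means to
make a move at the zero of $\ell$ in every two-dimensional cone where
$\ell$ takes both signs. Every cone gets $O(1)$ pieces, and $\ell$
takes both signs on no cone of the result.
\end{enumerate}
\end{note}

\section{A bound independent of the coordinates.} \label{SecUniform}

We need the theorem of \cite{AP} with some bound on the size, however
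large. We give a short proof which supplies one. Its plan comes from
\cite{AP}: make the fan compatible with the projection from an
interior point, and then rebuild it from the cone with that vertex. In
this section a fan is \emph{bounded} if its number of cones is bounded
in terms of the dimension and of the numbers of cones of the given
fans.

\begin{note} \label{Regular}
A fan with convex support is \emph{projective} if its maximal cones
are the domains of linearity of a convex function. This property
passes to subfans with convex support.

If $\Sigma\preceq\Sigma'$, there is a continuous function $\psi$ on
$|\Sigma|$ which is convex on every $\sigma\in\Sigma$, with the pieces
of $\sigma$ as domains of linearity (compare \cite[\S 11.1]{CLS}).
Adding a small multiple of $\psi$ shows that moves preserve
projectivity.

Every fan $\Sigma$ with convex support has a bounded projective star
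subdivision. Indeed, work in the span of $|\Sigma|$ and cut by the
equations $\ell_i$ of the cones of codimension one. An interior wall
of the result either lies in some $\{\ell_i=0\}$ or meets the interior
of a maximal cone of $\Sigma$. So $\sum|\ell_i|+\eta\psi$ is strictly
convex across every such wall for small $\eta>0$.
\end{note}

\begin{defn}
Let $Q$ be a strictly convex polyhedral cone and $v\in Q^\circ$. A fan
$T$ with support $Q$ is \emph{swept from $v$} if it is obtained from
$v*(T|\partial Q)$ by moves inside two-dimensional cones having the
ray $v$.

Let $\pi$ be a linear map. A fan $K$ is \emph{vertical} over a fan $L$
if $\pi$ maps every cone of $K$ onto a cone of $L$.
\end{defn}

\begin{lem} \label{LemLift}
Let $K$ be vertical over $L$, with $|K|\cap\ker\pi=0$, and let
$L\preceq L'$. Then $K$ has a bounded star subdivision which is
vertical over $L'$.
\end{lem}

\begin{proof}
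We may assume that $L'$ is given by one move, at $y\in\tau^\circ$. In
every cone of $K$ which maps isomorphically onto $\tau$, make a move
at the point over $y$. Let $\kappa$ be a cone of the result, contained
in $\sigma\in K$. Its rays map to rays of $\pi(\sigma)$ or to $y$, and
the latter happens only if $\tau\subset\pi(\sigma)$. They do not cover
all the rays of $\tau$, since otherwise a face of $\kappa$ would be
one of the cones we have subdivided. Hence $\pi(\kappa)\in L'$.
\end{proof}

\begin{lem} \label{LemFill}
Let $\rho$ be a simplicial cone with $\rho\cap\ker\pi=0$ and let
$p\in\rho^\circ$. Let $M$ be a fan with support $\pi(\rho)$ which is
swept from $x=\pi(p)$, and let $\Lambda$ be a fan with support
$\partial\rho$ which is vertical over $M$.

Then $p*\Lambda$ has a bounded star subdivision which is vertical over
$M$ and is obtained by moves in $\rho^\circ$.
\end{lem}

\begin{proof}
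Let $M_0=x*(M|\partial\pi(\rho)),M_1,\ldots,M_s=M$, where $M_i$ is
given by a move at $y_i\in\langle x,w_i\rangle^\circ$. Let $S_i$ be
the union of the cones of $M_i$ containing $x$. Only cones containing
$x$ are ever subdivided. So a cone of $M$ in $S_{i-1}$ either lies in
$S_i$ or contains $w_i$, and in the second case its sum with $y_i$ is
again a cone of $M$ in $S_{i-1}$.

We proceed in $s$ steps. After step $i$, every cone $\kappa$ not
containing $p$ will map onto a cone of $M$, and $\pi(\kappa)$ will lie
in $S_i$ whenever $p+\kappa$ is a cone. This holds for $i=0$. In step
$i$, for each ray $u$ over $w_i$ such that $\langle p,u\rangle$ is a
cone, make a move at the point $u'\in\langle p,u\rangle$ over $y_i$. A
new cone not containing $p$ is a face of some $u'+\kappa$, where
$u\in\kappa$ and $p+\kappa$ was a cone. Now
$\pi(u'+\kappa)=y_i+\pi(\kappa)$ is a cone of $M$ in $S_{i-1}$. At the
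end of the step no ray over $w_i$ is joined to $p$, so the condition
holds for $S_i$.

After the last step each cone $p+\kappa$ maps onto
$x+\pi(\kappa)\in M$.
\end{proof}

\begin{lem} \label{LemSwept}
Let $T$ be a projective fan whose support is a strictly convex cone
$Q$, and let $v\in Q^\circ$ be a ray of $T$. If $T$ is vertical over
some fan $L$ for the projection along $v$, then $T$ is swept from $v$.
\end{lem}

\begin{proof}
A maximal cone $\sigma\not\ni v$ has exactly two rays $w,w'$ with the
same image. Name them so that $w'\in\langle w,v\rangle^\circ$, and
call $\langle w,w'\rangle$ the vertical edge of $\sigma$. Let $\psi$
be a convex function for $T$. Its derivative along $v$ on $\sigma$
depends only on the vertical edge; call it the slope of the edge.

Let $\tau\in L$ be maximal. A line of direction $v$ over
$\tau^\circ$ meets the maximal cones over $\tau$ in some order
$\sigma_1,\ldots,\sigma_l$. It enters $\sigma_1$ through a facet in
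$\partial Q$, and $v\in\sigma_l$. For $i<l$ the facet where it leaves
$\sigma_i$ is obtained from the facet where it enters by replacing $w$
with $w'$. The slopes increase strictly with $i$.

Start with $v*(T|\partial Q)$ and make the moves at the rays $w'$ of
all vertical edges, in order of increasing slope. Over $\tau$ we start
with a single cone, and these moves cut off
$\sigma_1,\ldots,\sigma_{l-1}$ in this order. So the result is $T$.
\end{proof}

\begin{prop} \label{PropSwept}
Let $T$ be a projective fan whose support is a strictly convex cone
$Q\neq0$, and let $v\in Q^\circ$. Then $T$ has a bounded star
subdivision which is swept from $v$.
\end{prop}

\begin{proof}
We use induction on $\dim Q$, the case $\dim Q=1$ being trivial. Work
in the span of $Q$. Make a move at $v$, let $K$ be the subfan of cones
not containing $v$, and let $\pi$ be the projection along $v$. Then
$|K|\cap\ker\pi=0$, so $\pi(\rho)$ is strictly convex for
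$\rho\in K$. Cutting the fan of a projective space, we get a bounded
complete projective fan $L$ in which every $\pi(\rho)$ is a union of
cones.

We claim that for every subfan $K_0\subset K$ there are bounded star
subdivisions $K_0'$ of $K_0$ and $L'$ of $L$ with $K_0'$ vertical over
$L'$. This is clear for $K_0=\{0\}$. Otherwise let $\rho\in K_0$ be
maximal. By induction on $\#K_0$ we have such subdivisions $K_1'$ and
$L'$ for $K_1=K_0\setminus\{\rho\}$. Choose $p\in\rho^\circ$. Since
$\dim\pi(\rho)<\dim Q$, further moves on $L'$ make $L'|\pi(\rho)$
swept from $\pi(p)$. Lift them to $K_1'$ by lemma~\ref{LemLift}. Then
\ref{Facts}(b) and lemma~\ref{LemFill} give $K_0'$.

Take $K_0=K$ and perform these moves on $T$. We obtain a projective
fan whose cones have the form $\kappa$ or $v+\kappa$ with
$\kappa\in K'$. It is vertical over $L'$, and lemma~\ref{LemSwept}
applies.
\end{proof}

\begin{prop} \label{PropFinite}
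Two fans $A$ and $B$ with the same support have a bounded common star
subdivision.
\end{prop}

\begin{proof}
After cutting $B$ we may assume that every cone of $A$ is a union of
cones of $B$. We use induction on $\#A$. Let $\sigma\neq0$ be a
maximal cone of $A$ and put $Y=|A\setminus\{\sigma\}|$. By induction,
after moves on $B$ we have $A\setminus\{\sigma\}\preceq B|Y$, and
further moves on $B$ preserve this. By \ref{Regular} and
\ref{PropSwept} we may also arrange that $B|\sigma$ is swept from some
$p\in\sigma^\circ$. Then
$A\preceq (B|Y)\cup p*(B|\partial\sigma)\preceq B$.
\end{proof}

\section{Subdivision along a chain.} \label{SecChains}

In this section we cut a fan along many non-crossing hypersurfaces,
leaving few cones between consecutive ones. Inside each cone we move
the rays of the boundary towards an interior point, stopping at the
hypersurfaces. Some rays stop at all of them and others at very few.
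The main point is that adjacent rays stop with comparable frequencies.

\begin{defn}
A \emph{chain} on a fan $\Sigma$ is a finite sequence
$\ph_1\geq\ph_2\geq\cdots$ of functions on $|\Sigma|$ which are linear
on every cone. For a cone $\sigma$ of $\Sigma$, or of a subdivision of
$\Sigma$, set
\begin{align*}
  a(\sigma)&=\#\{j\mid \ph_j>0 \text{ on all of } \sigma^\circ\},\\
  b(\sigma)&=\#\{j\mid \ph_j>0 \text{ at some point of } \sigma\}.
\end{align*}
The \emph{range} of $\sigma$ is $[a(\sigma),b(\sigma)]$. We say that
$j$ \emph{crosses} $\sigma$ if $\ph_j$ takes both signs on $\sigma$.
These indices form the interval
$I(\sigma)=\{j\mid a(\sigma)<j\leq b(\sigma)\}$. If $I(\sigma)$ is
empty we say that $\sigma$ is \emph{settled}, of \emph{level}
$a(\sigma)$.
\end{defn}

The range of a piece of $\sigma$ is contained in the range of
$\sigma$.

\begin{lem} \label{LemGrades}
Let $\Gamma$ be a fan with a chain and let $h\geq0$. There are an
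$h$-fold derived subdivision $\Gamma'$ and integers $g_j(y)\geq 0$,
defined for the rays $y$ of $\Gamma'$ with $\ph_j(y)\neq0$, with the
following properties. Here $\tau(y)$ is the smallest cone of $\Gamma$
containing $y$.
\begin{enumerate}
\item $\ph_j(y)<0$ if and only if $\ph_j$ is negative on some ray of
$\tau(y)$. Hence $\ph_j(y)=0$ if and only if $\ph_j$ vanishes on
$\tau(y)$.

\item For fixed $y$, the number $g_j(y)$ depends only on the signs of
$\ph_j$ at the rays of $\tau(y)$. It is $0$ if $\ph_j\leq0$ on
$\tau(y)$, and it is $2^h$ if $\ph_j\geq0$ on $\tau(y)$.

\item For fixed $j$, the values of $g_j$ at the rays of a cone of
$\Gamma'$ differ by at most one.
\end{enumerate}
\end{lem}

\begin{proof}
For $h=0$ put $g_j(y)=1$ if $\ph_j(y)>0$ and $g_j(y)=0$ if
$\ph_j(y)<0$.

Suppose that the case $h$ is done, and let $\rho$ be a cone of the
corresponding fan. Choose the new point $y\in\rho^\circ$ so that
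$\ph_i(y)<0$, where $i$ is the first index, if any, for which $\ph_i$
is negative on a ray of $\rho$. Then $\ph_j(y)<0$ exactly for
$j\geq i$. This gives (1), because $\tau(y)$ is the sum of the cones
$\tau(z)$ for the rays $z$ of $\rho$.

Define the new value $g_j(y)$ as $\min g_j(z)+\max g_j(z)$, taken over
the rays $z$ of $\rho$ with $\ph_j(z)\neq0$. This includes the case
where $\rho$ is a ray. Property (2) follows by induction. The rays of
a new cone correspond to nested faces of some $\rho$. If the old
values on $\rho$ lie in $\{c,c+1\}$, the new ones lie in
$\{2c,2c+1,2c+2\}$. Two nested faces cannot give $2c$ and $2c+2$, and
(3) follows.
\end{proof}

\begin{lem} \label{LemSweep}
Let $\sigma$ be a simplicial cone of dimension $k\geq2$ with a chain,
and assume that $\#I(\sigma)\leq 2^{2^h-1}$. Let $\Gamma$ be a fan
with support $\partial\sigma$ and let $\Gamma'$ be as in
lemma~\ref{LemGrades}. Choose $p\in\sigma^\circ$ with $\ph_j(p)>0$ for
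all $j\in I(\sigma)$.

There is a star subdivision of $p*\Gamma'$, obtained by moves in
$\sigma^\circ$, such that the following holds whenever
$\rho\in\Gamma'$ and $\tau\in\Gamma$ have dimension $k-1$ and
$\rho\subset\tau$:
\begin{enumerate}
\item An index which crosses a piece of $p+\rho$ also crosses $\tau$.
\item Every integer lies in the range of at most $8k^2$ pieces of
$p+\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
To each ray $y$ of $\Gamma'$ we attach a variable ray
$w_y\in\langle p,y\rangle$, initially $w_y=y$. Run through the indices
$j\in I(\sigma)$ in increasing order. At time $j$ take, in any order,
the rays $y$ such that
\begin{equation*}
  \ph_j(w_y)<0\qquad\text{and}\qquad 2^{g_j(y)}\text{ divides } j.
\end{equation*}
The first condition implies $\ph_j(y)<0$, so $g_j(y)$ is defined. For
each of them make a move at the zero of $\ph_j$ in
$\langle p,w_y\rangle$, and let this zero be the new $w_y$.

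At every moment $p+\rho$ has exactly one piece containing $p$. It is
spanned by $p$ and the rays $w_y$ with $y\in\rho$, and we call it the
remainder. A move for a ray $y\in\rho$ cuts one piece off the
remainder. This piece is spanned by the current rays $w_z$, $z\in\rho$,
and the new point, and it is never subdivided again. No other move
affects $p+\rho$. Up to time $j$, each $w_y$ is either $y$ or a zero
of some $\ph_i$ with $i\leq j$. Therefore:
\begin{itemize}
\item[($*$)] If $\ph_j\leq0$ on $\rho$, then $\ph_j\leq0$ on every
piece of $p+\rho$ cut off at a time $\leq j$.
\end{itemize}

We prove (1). Let $j\in I(\sigma)\setminus I(\tau)$. If $\ph_j\geq0$
on $\tau$, then $\ph_j\geq0$ on $p+\rho$. Suppose that $\ph_j\leq0$ on
$\tau$. By ($*$), the index $j$ crosses no piece cut off up to time
$j$. Moreover $g_j(y)=0$ for all $y\in\rho$ where it is defined. So
after time $j$ we have $\ph_j\geq0$ on the remainder, which contains
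all the other pieces.

We prove (2). Fix an integer $l$. As $j$ grows, the sign of $\ph_j$ at
a ray of $\tau$ changes at most twice. So $I(\sigma)$ splits into at
most $2k-1$ intervals on which all these signs are constant. Let $E$
be one of them. For $y\in\rho$, the sign of $\ph_j(y)$ and the number
$g_j(y)$ do not depend on $j\in E$. If all these signs are zero, no
piece is cut off during $E$. Otherwise let $P$ be the least of the
numbers $2^{g_j(y)}$, $y\in\rho$. Each of them equals $P$ or $2P$.
During $E$ pieces are cut off only at multiples of $P$, at most $k-1$
each time. We claim that at most four times in $E$ produce a piece
whose range contains $l$.

Suppose first that $\ph_j(y)>0$ for some $y\in\rho$ and $j\in E$. By
lemma~\ref{LemGrades} we have $g_j(y)=2^h$, so
$P\geq2^{2^h-1}\geq\#E$. Then $E$ contains at most one multiple of
$P$.

Suppose now that $\ph_j\leq0$ on $\rho$ for $j\in E$. Let $j\in E$ be
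a multiple of $P$ other than the first two. There is a multiple
$j'\in E$ of $2P$ with $j-2P\leq j'<j$, and after time $j'$ we have
$\ph_{j'}\geq0$ on the remainder. Let $\kappa$ be cut off at time $j$.
It has dimension $k$ and $\ph_{j'}$ is not zero on $\sigma$, so
$\ph_{j'}>0$ on $\kappa^\circ$. Together with ($*$), this shows that
the range of $\kappa$ lies in $[j-2P,j-1]$. At most two multiples $j$
of $P$ satisfy $l\in[j-2P,j-1]$, and the claim follows.

Counting also the last remainder, at most
$4(k-1)(2k-1)+1\leq8k^2$ pieces have $l$ in their range.
\end{proof}

\begin{thm} \label{ThChain}
For every $k$ and $\eps>0$ there is a constant $C(k,\eps)$ with the
following property. Let $\Sigma$ be a fan with a chain and let
$r\geq1$. Assume that $\dim\sigma\leq k$ and $\#I(\sigma)\leq r$ for
all $\sigma\in\Sigma$.

Then $\Sigma$ has a star subdivision in which all cones are settled
and every $\sigma\in\Sigma$ has at most $C(k,\eps)\,r^\eps$ pieces of
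each level.
\end{thm}

\begin{proof}
We use induction on $k$. For $k\leq1$ all cones are settled. Let
$k\geq2$, fix an integer $s\geq3/\eps$, and let $h\geq0$ be minimal
with $2^{2^h-1}\geq r$. Set
\begin{gather*}
  t=\lfloor r^{1/s}\rfloor+1,\qquad
  \mu=C(k-1,\eps/3)\,t^{\eps/3},\\
  D=(k!)^h,\qquad M=8k^3\mu D.
\end{gather*}
Note that $r<t^s\leq2^sr$ and that $D$ is bounded by a polynomial in
$\log r$.

We perform $s$ rounds, for $d=t^{s-1},\ldots,t,1$. Before round $d$,
all cones of the current fan $\Theta$ will satisfy $\#I(\sigma)<td$.
So each of them is crossed by at most $t$ members of the subchain
$\ph_d\geq\ph_{2d}\geq\cdots$.

Let $\Theta^-$ consist of the cones of $\Theta$ of dimension less than
$k$. Apply the induction hypothesis to $\Theta^-$ and to the subchain,
obtaining a fan $\Gamma$. Consider the levels, with respect to the
subchain, of the pieces of a cone $\sigma\in\Theta^-$. There are at
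most $t+1$ such levels, and only one if $\sigma$ is settled. All the
pieces crossed by a given index $j$ have the same level
$\lfloor j/d\rfloor$. Hence $\sigma$ has at most $(t+1)\mu$ pieces in
$\Gamma$, at most $\mu$ if it is settled, and at most $\mu$ crossed by
$j$.

Pass to the fan $\Gamma'$ of lemma~\ref{LemGrades}, in which every
cone of $\Gamma$ has at most $D$ pieces. Then subdivide the
$k$-dimensional cones of $\Theta$ by \ref{Facts}(b) and
lemma~\ref{LemSweep}. This ends the round. No multiple of $d$ crosses
a cone of $\Gamma$. By \ref{LemSweep}(1) the same is true in the new
fan, so its cones satisfy $\#I<d$, as required for the next round.
After the last round all cones are settled.

A $k$-dimensional cone has $k$ facets. So the counts above and
lemma~\ref{LemSweep} give, for every $\sigma\in\Theta$ and its pieces
at the end of the round:
\begin{itemize}
\item at most $(t+1)M$ pieces have a given integer in their range;
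\item at most $M$ pieces are crossed by a given index;
\item if $\sigma$ is settled, it has at most $M$ pieces.
\end{itemize}
For the second item, note that a piece crossed by $j$ has $j$ in its
range.

Now fix a cone of the original fan $\Sigma$ and an integer $l$. Among
its pieces with $l$ in their range, let $u$ be the number of settled
ones and $c$ the number of the others. Each of the latter is crossed
by $l$ or by $l+1$. So the numbers $u',c'$ after one more round
satisfy
\begin{equation*}
  c'\leq2Mc,\qquad u'\leq Mu+(t+1)Mc.
\end{equation*}
Thus $u+(t+1)c$ grows by a factor of at most $3M$ in each round. At
the end
\begin{equation*}
  u\leq(t+1)(3M)^s=O\bigl(r^{1/s}\,r^{\eps/3}\,D^s\bigr)=O(r^\eps).
  \qedhere
\end{equation*}
\end{proof}

\section{Towers of chains.} \label{SecTowers}

We now construct a decomposition of polynomial size which both fans
can be made to refine with few cones in each cell.

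\begin{defn}
A \emph{tower} of height $c$ is a sequence
$P_0=\{\RR^n\},P_1,\ldots,P_c$ of decompositions of $\RR^n$ into
convex polyhedral cones meeting along faces, of the following kind.
For each $i\geq1$ we are given a chain $\ph_1\geq\ph_2\geq\cdots$ of
functions on $\RR^n$ which are linear on the cones of $P_{i-1}$, and
$P_i$ is obtained by dividing these cones along the zero sets of the
$\ph_j$.

The cones of $P_c$ are the \emph{cells} of the tower. The tower is
\emph{adapted} to a fan if every cone of the fan is a union of cells.
\end{defn}

An $n$-dimensional cell has at most $2c$ facets. So, for fixed $c$, it
is enough to count the cells of dimension $n$.

\begin{prop} \label{PropDraw}
Fix $n$, $c$ and $\eps>0$. Consider a tower of height $c$ adapted to a
fan $\Sigma$, whose chains have length at most $r$.

There is a star subdivision $\Sigma'$ of $\Sigma$ such that every cell
$Q\subset|\Sigma|$ is a union of cones of $\Sigma'$, and
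$\#(\Sigma'|Q)=O(r^\eps)$.
\end{prop}

\begin{proof}
Apply theorem~\ref{ThChain}, with exponent $\eps/c$, to the chains one
after another. After the $i$-th application every cone lies in a cone
of $P_i$, so the next chain is linear on it. At the end each
$\sigma\in\Sigma$ has $O(r^\eps)$ pieces with prescribed levels for
all the chains. If $Q\subset\sigma$ is a cell of the same dimension as
$\sigma$, the pieces of $\sigma$ in $Q$ have the same levels. This
gives the bound for $Q$, and every cell in $|\Sigma|$ is a face of
such a cell.
\end{proof}

The next result is the linear case of the cylindrical decomposition of
\cite{Collins}.

\begin{prop} \label{PropTower}
Let $A$ and $B$ be fans in $\RR^n$ with at most $m$ cones. There is a
tower of height $n$ adapted to both, with $O(m^{2^{n-1}-1})$ cells and
chains of length polynomial in $m$.
\end{prop}

\begin{proof}
Let $H_n$ be a set of $O(m)$ linear forms such that every cone of $A$
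or $B$ is defined by sign conditions on them. Suppose that $H_i$ is a
set of forms in $x_1,\ldots,x_i$. Those involving $x_i$ are multiples
of forms $x_i-f$, where $f$ runs over a set $G_i$ of forms in
$x_1,\ldots,x_{i-1}$. Let $H_{i-1}$ consist of the other forms of
$H_i$ and of the differences of elements of $G_i$. Then
$\#G_i=O(m^{2^{n-i}})$ and $\#G_1\leq1$.

The $i$-th chain is $\ph_j=x_i-f_{(j)}$, where $f_{(j)}(x)$ is the
$j$-th smallest of the values $f(x)$, $f\in G_i$. By induction no form
of $H_{i-1}$ takes both signs on a cone of $P_{i-1}$. So the functions
$f_{(j)}$ are linear on these cones, and no form of $H_i$ takes both
signs on a cone of $P_i$. The number of $n$-dimensional cells is at
most $\prod_i(\#G_i+1)=O(m^{2^{n-1}-1})$.
\end{proof}

In dimension three we can do better. We use a well known ordering of
segments, see \cite{GY}.

\begin{lem} \label{LemOrder}
Consider finitely many affine functions $e$ on compact intervals
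$D(e)\subset\RR$, whose graphs meet only at common endpoints. They can
be numbered so that $e_i\leq e_j$ on $D(e_i)\cap D(e_j)$ whenever
$i<j$.
\end{lem}

\begin{proof}
Write $e\to e'$ if $e(u)<e'(u)$ for some $u$. We must show that this
relation has no cycle. In a shortest cycle choose $e$ so that the
right endpoint $u$ of $D(e)$ is minimal, and let $e'\to e\to e''$ be
its neighbours. Both are defined at $u$, and
$e'(u)\leq e(u)\leq e''(u)$. If one inequality is strict then
$e'\to e''$. Otherwise $e'<e<e''$ just to the left of $u$, and again
$e'\to e''$. This contradicts the choice of the cycle.
\end{proof}

\begin{prop} \label{PropTower3}
Let $A$ and $B$ be fans in $\RR^3$ with at most $m$ cones, whose
maximal cones have dimension three. There is a tower of height $10$
adapted to both, with $O(m^2)$ cells and chains of length $O(m)$.
\end{prop}

\begin{proof}
In the $(x_1,x_2)$-plane draw the two axes and the lines spanned by
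the projections of the rays of $A$ and $B$. They define a fan $L$ with
$O(m)$ cones. As in \ref{PropTower}, two chains produce
$P_2=L\times\RR$. We add one chain for each of the two fans and each
of the four quadrants.

Fix a fan and a quadrant, and work in the slice $|x_1|+|x_2|=1$ over
the quadrant. The two-dimensional cones which project injectively give
graphs of affine functions $e$. We keep those for which $D(e)$ has
positive length. The endpoints of $D(e)$ lie on rays of $L$. Number
these functions as in lemma~\ref{LemOrder}, and let $e_0$ be a
constant, defined over the whole quadrant, which is below all of them.
For a ray $u$ of $L$ in the quadrant put
\begin{equation*}
  f_j(u)=\max\{e_i(u)\mid 0\leq i\leq j,\ u\in D(e_i)\}.
\end{equation*}
Put $f_j=0$ on the other rays, and extend $f_j$ linearly to the cones
of $L$. The chain is $\ph_j=x_3-f_j$, $j\geq1$. We have $f_j=e_j$ on
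$D(e_j)$. So the two-dimensional cells of the tower cover the
two-dimensional cones of $A$ and $B$, and the tower is adapted to both
fans.

Let $\lambda\in L$ have dimension two. Call a plane
$\{x_3=f_j|_\lambda\}$ \emph{extra} over $\lambda$ if it does not come
from some $e_i$, $i\geq1$, defined over all of $\lambda$. Suppose that
$\lambda$ is in the quadrant. Then $f_j|_\lambda\neq f_{j-1}|_\lambda$
only if $D(e_j)$ meets $\lambda$. So the number of extra planes over
$\lambda$ is at most one more than the number of intervals $D(e_j)$
which meet $\lambda$ only in an endpoint. Outside the quadrant all
$f_j$ vanish, except on two cones. Hence there are $O(m)$ extra planes
in total, summing over all $\lambda$ and all eight chains.

Over each $\lambda$ there are $O(m)$ planes. The number of
three-dimensional cells over $\lambda$ is at most one plus the number
of planes plus the number of pairs of planes which cross over
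$\lambda^\circ$. There are $O(m^2)$ crossing pairs with an extra
member in total. Every other pair comes from a crossing of two
two-dimensional cones of $A\cup B$, and two such cones cross in at
most one ray. So there are $O(m^2)$ cells.
\end{proof}

\section{Relative subdivisions.} \label{SecRelative}

In this section we reduce a pair of subdivisions of a polyhedral fan
to one independent problem in each cell.

\begin{defn}
Let $F_n(m)$ be the least number such that any two fans $A,B$ with the
same support and at most $m$ cones, in a space of dimension at most
$n$, have a common star subdivision with at most $F_n(m)$ cones. It is
finite by \ref{PropFinite}.

Define $R_n(m)\leq\infty$ in the same way, allowing only moves at
points outside $|A\cap B|$.
\end{defn}

\begin{prop} \label{PropRel}
Assume that $R_{n-1}$ is bounded by a polynomial. Then there is a
polynomial $q$ such that $R_n(m)\leq q(m)F_n(q(m))$.
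\end{prop}

\begin{proof}
Let $C=A\cap B$. We keep the names $A$ and $B$ for the current fans.
By \ref{Facts}(d) we may assume that $C$ is full in both. By the
\emph{star} of $\tau$ we mean the set of cones containing $\tau$. We
first arrange that every nonzero $\tau\in C$ has the same star in $A$
and $B$. We treat these cones in order of decreasing dimension, each
one in two steps.

(i) The two stars project to fans $\bar A$ and $\bar B$ with the same
support in the quotient by the span of $\tau$. By assumption they have
a common star subdivision of polynomial size, given by moves outside
$|\bar A\cap\bar B|$. A move at a point $\bar y$ interior to the image
of $\sigma\supset\tau$ is induced by the move at any point
$y\in\sigma^\circ$ over $\bar y$. Perform these moves on $A$ and $B$.

They do not affect a cone $\kappa$ which was common to $A$ and $B$ at
the start of the step. Indeed, at the first move affecting $\kappa$ we
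would have $\tau\subset\sigma\subset\kappa$. Then $\bar y$ would lie
in the image of $\kappa$, which belongs to $\bar A\cap\bar B$.

(ii) Now $\bar A=\bar B$. A ray of this fan is the image of cones
$a+\tau\in A$ and $b+\tau\in B$. If $a$ or $b$ is a ray of $C$, the
two cones coincide because $C$ is full. Otherwise make a move, in both
fans, at one common point of their relative interiors. Such points
exist near $\tau^\circ$. After doing so for every ray, the two stars
of $\tau$ are equal.

No move was made in $|C|$. Stars which were equal before remain equal,
since step (i) does not affect common cones and step (ii) makes the
same moves in both fans.

We estimate the size. Suppose that the cones of $C$ of dimension
greater than $k$ have been treated, and that the fans now have at most
$m'$ cones. Let $\tau\neq\tau'$ be $k$-dimensional cones of $C$. A
cone containing both contains $\tau+\tau'$, which lies in $C$ by
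fullness and has already been treated. Such a cone is therefore
common. So step (i) for $\tau'$ does not change the star of $\tau$,
and step (ii) for $\tau'$ divides each cone containing $\tau'$ into
$O(1)$ cones. A cone contains at most $2^n$ cones $\tau'$. Hence the
star of $\tau$ still has $O(m')$ cones when we come to treat $\tau$.
That treatment takes polynomially many moves. Each of them subdivides
only cones in the star of $\tau$, which stays of polynomial size. So
treating all cones of dimension $k$ leaves fans of size polynomial in
$m'$. After $k=1$ the size is polynomial in $m$.

Let $X$ be the union of the cones of $A$ which are not in $B$. It is
the closure of $|A|\setminus|A\cap B|$, so it is also the union of the
cones of $B$ which are not in $A$. We may assume that it is not empty.
Every cone containing a ray of $C$ is common, so $X\cap|C|=0$. The
cones not contained in $X$ are common, so the same moves, made outside
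$X\cup|C|$, make $A|X$ and $B|X$ full. Finally take a common star
subdivision of $A|X$ and $B|X$ of the size given by $F_n$, and perform
its moves on $A$ and $B$. By \ref{Facts}(d) the two results agree on
every common cone, hence everywhere, and their size is as claimed.
\end{proof}

\begin{prop} \label{PropCells}
Assume that $R_{n-1}$ is bounded by a polynomial. There is a
polynomial $q$ with the following property. Let $P$ be a polyhedral
fan, in a space of any dimension, with $N$ cones, all of dimension at
most $n$. Let $A$ and $B$ be fans subdividing $P$, with at most $w$
cones in each cone of $P$.

Then $A$ and $B$ have a common star subdivision with at most
$N\,q(w)F_n(q(w))$ cones.
\end{prop}

\begin{proof}
After a derived subdivision, every skeleton of $P$ supports a full
subfan of $A$ and of $B$. The two fans agree on the rays of $P$.

Suppose that they agree on the cones of $P$ of dimension less than
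$k$, and that they have at most $w'$ cones in each cone of $P$. Let
$Q\in P$ have dimension $k$. The fans $A|Q$ and $B|Q$ agree on
$\partial Q$. So they have a common star subdivision with at most
$R_k(w')$ cones, obtained by moves in $Q^\circ$. Perform these moves
for all such $Q$. Now $A$ and $B$ agree on the $k$-skeleton. By
\ref{Facts}(d) they have at most $2^nw'R_k(w')$ cones in each cone of
$P$.

For $k<n$ this bound is polynomial in $w'$. For $k=n$ we use
proposition~\ref{PropRel}.
\end{proof}

\section{Strong factorization.} \label{SecMain}

We now put the constructions together. The threshold $m_0$ below
depends only on $n$ and $\eps$, and it is fixed in the proof of
theorem~\ref{ThMain}.

\begin{alg} \label{AlgMain}
Let $A$ and $B$ be fans in $\RR^n$ with the same support and at most
$m$ cones.
\begin{enumerate}
\item If $m\leq m_0$, apply proposition~\ref{PropFinite} and stop.

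\item Construct a tower adapted to both fans (\ref{PropTower}), and
subdivide $A$ and $B$ separately along it (\ref{PropDraw}).

\item Using the algorithm in lower dimensions, make the two fans agree
on the cells of dimension less than $n$, and near the boundary of
every $n$-dimensional cell (\ref{PropCells} and \ref{PropRel}).

\item In each $n$-dimensional cell, apply the algorithm to the part
where the two fans still differ.
\end{enumerate}
\end{alg}

\begin{thm} \label{ThMain}
{\bf Polynomial strong factorization}

Fix $n\geq2$ and $\eps>0$. Let $A$ and $B$ be simplicial fans in
$\RR^n$ with the same support and at most $m$ cones.
\begin{enumerate}
\item They have a common star subdivision with
$O(m^{2^{n-1}-1+\eps})$ cones.

\item They have a common star subdivision, obtained by moves outside
$|A\cap B|$, whose number of cones is bounded by a polynomial in $m$
depending only on $n$.

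\item If $n=3$ and all maximal cones have dimension three, they have a
common star subdivision with $O(m^{2+\eps})$ cones.
\end{enumerate}
If $A$ and $B$ are rational, all the moves can be made at rational
points.
\end{thm}

\begin{proof}
In dimension at most one a fan is determined by its support, so $R_1$
is bounded. By induction on $n$ we may assume that $R_{n-1}$ is
bounded by a polynomial. Let $q$ be the polynomial of
proposition~\ref{PropCells}. Put $e=2^{n-1}-1$ and fix $0<\eta<1$.

Let $P$ consist of the cells of the tower of \ref{PropTower} which lie
in $|A|$. It is a polyhedral fan with $N=O(m^e)$ cones. For any fixed
$\delta>0$, proposition~\ref{PropDraw} gives star subdivisions of $A$
and $B$ which subdivide $P$, with at most $w=O(m^\delta)$ cones in
each cell. Choose $\delta$ so small, and then $m_0\geq2$ so large,
that
\begin{equation*}
  q(w)\leq m^\eta\qquad\text{and}\qquad Nq(w)\leq m^{e+\eta}
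\end{equation*}
for $m>m_0$. Proposition~\ref{PropCells} gives
\begin{equation*}
  F_n(m)\leq m^{e+\eta}\,F_n(\lfloor m^\eta\rfloor)
  \qquad\text{for } m>m_0.
\end{equation*}
The number $\alpha=(e+\eta)/(1-\eta)$ satisfies
$e+\eta+\eta\alpha=\alpha$. So induction on $m$ gives
$F_n(m)\leq F_n(m_0)\,m^\alpha$, and $F_n(m_0)$ is finite by
\ref{PropFinite}. Taking $\eta$ small proves (1). Then (2) follows
from proposition~\ref{PropRel}, which completes the induction on $n$.

For (3) use the tower of \ref{PropTower3}, so that $N=O(m^2)$. By (1)
the factor $q(w)F_3(q(w))$ is polynomial in $w$, and it is $O(m^\eps)$
for small $\delta$.

The last assertion is the case where the field fixed at the beginning
is $\mathbb{Q}$.
\end{proof}

\begin{rem}
A complete $\mathbb{Q}$-factorial toric variety of dimension $n$ and
Picard number $\rho$ has $\rho+n$ rays, and so at most $(\rho+n+1)^n$
cones. Hence any toric birational map between two such varieties is a
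sequence of weighted blowing-ups followed by a sequence of weighted
blowing-downs, whose length is bounded by a polynomial in the two
Picard numbers. This polynomial does not depend on the degree of the
map.
\end{rem}

\begin{rem}
Taking cones, theorem~\ref{ThMain} applies with $n=d+1$ to two
triangulations of a compact polyhedron in $\RR^d$.

It also gives a quantitative form of Alexander's conjecture, through
the reduction of Anderson and Mn\"ev used in \cite{AP}. Suppose that
two $d$-dimensional simplicial complexes $K_1$ and $K_2$ have
isomorphic linear subdivisions $S_1\cong S_2$ with $m$ simplices. By
\ref{PropCells} and \ref{ThMain}, $K_2$ and $S_2$ have a common star
subdivision $K_2'$ of polynomial size. The isomorphism carries $K_2'$
to a linear subdivision of $K_1$, and we apply \ref{PropCells} again
to this subdivision and $K_1$. So $K_1$ and $K_2$ have isomorphic star
subdivisions whose size is polynomial in $m$, for fixed $d$.
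\end{rem}

\begin{exmp} \label{ExLower}
We use the fans studied in \cite{DK}. Start with the fan of
$\mathbb{P}^3$, which contains the cone $\langle e_1,e_2,e_3\rangle$.
Let $A$ be obtained by the moves at $e_1+ie_3$ and $B$ by the moves at
$e_2+je_3$, for $i,j=1,\ldots,r$. Both fans have $O(r)$ cones.

Inside $\langle e_1,e_2,e_3\rangle$, the walls of $A$ are
$\{x_3=ix_1\}$ and the walls of $B$ are $\{x_3=jx_2\}$. They meet in
the $r^2$ rays $(1/i,1/j,1)$, and every common refinement contains all
these rays. So at least $r^2$ moves are needed on each side, and the
exponent $2$ in theorem~\ref{ThMain}(3) cannot be lowered. We do not
know the best exponent for $n\geq4$.

Finally, weights are necessary for any bound in terms of $m$. The fan
of $\mathbb{P}^2$ and its image under $(x,y)\mapsto(x+ry,y)$ have
seven cones each. The second one contains the ray $(r,1)$, and
creating this ray in the first takes $r$ ordinary blowing-ups.
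\end{exmp}

\end{document}
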